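# The cut-off GUE law at a TASEP shock, from Burke's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. L. Ferrari proved that in TASEP with $M$ slow particles ahead of a half-flat configuration, a particle at the shock follows a truncated GUE$(M)$ law. His proof rests on two limit theorems obtained by steepest descent from Fredholm determinants. We give a short proof that needs neither. Its only outside inputs are Burke's theorem, the central limit theorem and the GUE eigenvalue density. It also gives a pathwise statement: up to an error $O(t^{1/3}\log^2 t)$ in $L^1$, the particle's position is an explicit function of the position of the last slow particle at one earlier time.

## 1. Results

Fix $M\ge1$ and $0<\alpha<1/2$. Consider the totally asymmetric simple exclusion process (TASEP) with particles $x_k(t)$, $k\ge 1-M$, labelled from right to left. The $M$ particles with $k\le0$ start at $x_k(0)=-k$ and have jump rate $\alpha$. Those with $k\ge1$ start at $x_k(0)=-2k$ and have jump rate $1$. For $\eta,\xi\in\mathbb R$ put
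$$
\sigma=\sqrt{\frac{\alpha(1-2\alpha)}{2(1-\alpha)}},\qquad
\xi_c=\frac{1-2\alpha}{(1-\alpha)\sigma}\,\eta,\qquad
x(\xi)=(\alpha-\tfrac12)t-2\eta\sqrt t-\sigma\xi\sqrt t .
$$

Let $\Lambda$ be the largest eigenvalue of an $M\times M$ Hermitian matrix with density proportional to $e^{-\operatorname{Tr}H^2/2}$. With $\varphi$ the standard normal density, the GUE eigenvalue density [Me] gives
$$
F_{\mathrm{GUE}(M)}(\lambda)=\mathbb P(\Lambda\le\lambda)=\frac1{1!\,2!\cdots M!}\int_{(-\infty,\lambda]^M}\prod_{i<j}(u_i-u_j)^2\prod_i\varphi(u_i)\,du. \tag{1}
$$

**Theorem 1** (Ferrari [F, Theorem 2.3]). *Let $n=\lfloor\frac{1-\alpha}2t+\eta\sqrt t\rfloor$. As $t\to\infty$,*
$$
\frac{x(0)-x_n(t)}{\sigma\sqrt t}\ \Longrightarrow\ \max\{0,\Lambda-\xi_c\}.
$$
*Equivalently,*
$$
\lim_{t\to\infty}\mathbb P\big(x_n(t)\ge x(\xi)\big)=
\begin{cases}F_{\mathrm{GUE}(M)}(\xi+\xi_c),&\xi>0,\\ 0,&\xi<0.\end{cases}
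$$
*In particular, the limit law has an atom of mass $F_{\mathrm{GUE}(M)}(\xi_c)$ at $0$.*

In the arXiv version of [F], the case $\xi>0$ is printed with "$x_n(t)\le x(\xi)$". This is a misprint, since the probability of that event decreases in $\xi$. The form above agrees with [BFS2, Proposition 1].

### Previous work

Borodin, Ferrari and Sasamoto [BFS2] stated the case $M=1$. As explained in [F], their argument was incomplete. The only proof of Theorem 1 that I know is the one in [F]. It writes $x_n=\min\{x_n^A,x_n^B\}$ for two auxiliary processes and then imports two theorems:

- **(A)** the GOE Tracy–Widom limit for half-flat TASEP [BFS1], which shows that $x^A_n$ fluctuates by $o(\sqrt t)$;
- **(B)** the supercritical Baik–Ben Arous–Péché theorem [BBP], which gives the GUE$(M)$ limit for $x^B_n$.

The deduction is short, and the work lies in (A) and (B). Each requires a determinantal formula for a system of order $t$ particles, followed by a steepest descent analysis with tail bounds on the kernel.

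We use instead the principle that diffusive fluctuations are carried along characteristics; see P. A. Ferrari and Fontes [FF], Rezakhanlou [Re] and Seppäläinen [Se]. The variational proof of this principle in [Se], for Hammersley's process, uses both tails of a point-to-point passage time. One tail is easy. The other is taken there from Riemann–Hilbert analysis. Coupling proofs of the harder tail exist [CG, BCS, EGO], and go through variance identities or exit-point estimates.

### What is new

We prove Theorem 1, for all $M$, $\alpha$ and $\eta$, without citing any fluctuation result for TASEP or last passage percolation. There are no Fredholm determinants or contour integrals, and the only determinant has the fixed size $M\times M$.

The step that makes the proof short is Proposition 5. It avoids the harder tail by combining the easy tail with the *mean* of the stationary process. One argument then treats both sides of the shock, and gives the following pathwise approximation, which is not in [F]. We write $a^\pm=\max\{\pm a,0\}$.

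**Theorem 2.** *Let $s_v=\big(t-n/(1-v)^2\big)^+$. There is $C=C(\alpha,M)$ such that, for all large $t$ and all integers $1\le n\le t$,*
$$
\mathbb E\,\Big|\,x_n(t)-\min_{v\in\{\alpha,\,1/2\}}\Big\{vt-\frac n{1-v}+x_0(s_v)-\alpha s_v\Big\}\Big|\ \le\ C\,t^{1/3}\log^2t .
$$

This reduces Theorem 1 to a central limit theorem for the $M$ slow particles alone. That limit theorem is classical, and we prove it in Section 4 to keep the paper self-contained.

## 2. Preliminaries

In Sections 2 and 3, $t$ is large and $1\le n\le t$. Positive constants $c,C$ may change from line to line. They depend only on $\alpha$, $M$ and a fixed speed $v\in(0,1)$.

### The variational formula

Put $y_k=x_k+k$, and let $N_k$ be the Poisson clock of particle $k$. When $N_k$ rings, $y_k$ increases by one unless $y_k=y_{k-1}$. So $y_k-N_k$ is nonincreasing and never exceeds $y_{k-1}-N_k$. It decreases only at blocked rings, where it equals $y_{k-1}-N_k$. This gives the usual reflection formula
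$$
y_k(s)=N_k(s)+\min\Big\{y_k(0),\ \min_{0\le u\le s}\,[\,y_{k-1}(u)-N_k(u)\,]\Big\}. \tag{2}
$$

Let $B=\{-n,\dots,-1\}\cup[0,t]$. A point $p\in B$ stands for the label–time pair $(k,s)=(p^-,p^+)$, and we write $y(p)=y_k(s)$. Thus $y(\cdot)$ lists the initial positions of particles $n,\dots,1$ and then the trajectory of particle $0$. We use the same convention for other functions of $(k,s)$.

Iterating (2) from label $n$ down to label $1$ gives
$$
y_n(t)=\min_{p\in B}\,[\,y(p)+D(p)\,], \tag{3}
$$
where, with $\ell=\max\{p^-,1\}$,
$$
D(p)=\min_{p^+=u_{\ell-1}\le u_\ell\le\dots\le u_n=t}\ \sum_{j=\ell}^n\,[\,N_j(u_j)-N_j(u_{j-1})\,].
$$

The variable $D(p)$ depends only on the rings of $N_1,\dots,N_n$ after time $p^+$. Also, $D$ is nonincreasing on $[0,t]$, because replacing every $u_j$ by $\max\{u_j,s\}$ cannot increase the sum. Formula (3) holds, with the same $D$, for any other TASEP in which particles $1,\dots,n$ use these clocks.

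### The stationary process

For $v\in(0,1)$ define such a process $Y^v=(Y_0,\dots,Y_n)$, in the coordinates $y$, as follows. The leader $Y_0$ is a Poisson process of rate $v$ started at $0$. The initial gaps $Y_{k-1}(0)-Y_k(0)$ take the value $j\ge0$ with probability $(1-v)v^j$. The leader, the initial gaps and the clocks are all independent.

The gaps are the lengths of $n$ M/M/1 queues in series, so the following classical result applies.

**Burke's theorem** ([Bu]; [K, §§2.1–2.2]). *At each fixed time the gaps are independent and have the above geometric law. Each $Y_k(\cdot)-Y_k(0)$ is a Poisson process of rate $v$.*

In particular, the mean of $Y^v$ is the linear function
$$
\mathbb E\,Y^v_k(s)=h_v(k,s):=vs-\frac v{1-v}\,k. \tag{4}
$$

### Regularity of the boundary data

Suppose that $X_i$ are at most $Ct^2$ random variables with $\mathbb Ee^{cX_i}\le C$. A union bound gives $\mathbb P(\max_i X_i>x)\le Ct^2e^{-cx}$. Integrating,
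$$
\mathbb E\big(\max_i X_i^+\big)^2\le C\log^2t. \tag{5}
$$
We will apply this on the *grid* $(B\cap\mathbb Z)\cup\{t\}$.

For a function $f$ on $B$ or on $[0,t]$, define the seminorm
$$
\|f\|=\sup_{p,q}\frac{|f(p)-f(q)|}{\sqrt{1+|p-q|}} .
$$

**Lemma 3.** *For $p\in B$ let $W(p)=Y^v(p)-h_v(p)$ and $w(p)=y_0(p^+)-\alpha p^+$. Then $\mathbb E\|W\|^2$ and $\mathbb E\|w\|^2$ are at most $C\log^2t$.*

*Proof.* For $p>q$, the increment $W(p)-W(q)$ is the centred sum of at most $p-q$ geometric variables and a Poisson variable of mean at most $p-q$, all independent. So
$$
\log\mathbb Ee^{\theta(W(p)-W(q))}\le C\theta^2|p-q|\qquad\text{for }|\theta|\le c .
$$
Take $\theta=\pm c/\sqrt{1+|p-q|}$ and apply (5) to all pairs of grid points. This bounds the seminorm on the grid. If $s\in[0,t]$ lies between consecutive grid points $a<b$, then $W(a)-1\le W(s)\le W(b)+1$, because $Y_0$ is nondecreasing. The bound for $W$ follows.

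The same argument applies to the centred slow clocks $\widetilde N_k(s)=N_k(s)-\alpha s$, $k\le0$. Put $w_k(s)=y_k(s)-\alpha s$. Then $w_{1-M}=\widetilde N_{1-M}$. All slow particles start at $y_k(0)=0$, so for $1-M<k\le0$ formula (2) reads
$$
w_k(s)=\widetilde N_k(s)+\min_{0\le u\le s}\,[\,w_{k-1}(u)-\widetilde N_k(u)\,].
$$
Taking a running minimum does not increase the seminorm, since for $s<s'$
$$
0\le\min_{[0,s]}f-\min_{[0,s']}f\le\max_{u\in[s,s']}[f(s)-f(u)].
$$
Hence $\|w_k\|\le\|w_{k-1}\|+2\|\widetilde N_k\|$, and so $\|w\|\le\|w_0\|\le2\sum_{k=1-M}^0\|\widetilde N_k\|$. ∎

## 3. Transport along a characteristic

Fix $v\in(0,1)$ and put $\varepsilon=t^{-1/3}$. We first locate the point where the characteristic through $(n,t)$ meets $B$. The function
$$
g(p)=(t-p^+)-\frac{n-p^-}{(1-v)^2}
$$
is continuous on the real interval $[-n,t]$, has slope at most $-1$, and changes sign. Let $p_v\in B$ be its zero, rounded up to an integer if it is negative. Then
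$$
p_v^+=s_v,\qquad |g(p)|\ge|p-p_v|-1 .
$$

For $p\in B$ define
$$
R(p)=D(p)-h_v(n-p^-,\,t-p^+),\qquad \kappa(p)=\frac{v\varepsilon}4\,\big(1+|p-p_v|\big).
$$
Since $h_v$ is linear,
$$
h_v(p)+D(p)=h_v(n,t)+R(p). \tag{6}
$$

The next lemma is the easy tail. Inequality (7) in its proof is the Poisson-clock analogue of a bound that Emrah, Janjigian and Seppäläinen [EJS, §3] derive from an identity of Rains [Ra].

**Lemma 4.** *The variable $K=\sup_{p\in B}\,(2\kappa(p)-R(p))^+$ satisfies $\mathbb EK\le Ct^{1/3}\log t$.*

*Proof.* Fix $p\in B$, standing for $(k,s)$, and put $r=n-k$ and $u=t-s$. Let $\theta<0$, and let $Y$ be the stationary process of speed $e^\theta$. By (3), $Y_n(t)\le Y_k(s)+D(p)$. That is,
$$
J\le G+D(p),\qquad\text{where } J=Y_n(t)-Y_n(s),\quad G=Y_k(s)-Y_n(s).
$$
By Burke's theorem, $J$ is Poisson with mean $ue^\theta$, and $G$ is a sum of $r$ independent geometric variables. Moreover $G$ is determined by time $s$, so it is independent of $D(p)$. Therefore
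$$
\log\mathbb Ee^{-\varepsilon D(p)}\le\log\mathbb Ee^{-\varepsilon J}-\log\mathbb Ee^{-\varepsilon G}=\psi(\theta-\varepsilon)-\psi(\theta), \tag{7}
$$
where $\psi(\theta)=ue^\theta+r\log(1-e^\theta)$.

We have $\psi'(\log v)=h_v(r,u)$ and $\psi''(\log v)=v\,g(p)$. Also $|\psi'''|\le Ct$ on a fixed neighbourhood of $\log v$. Take $\theta=\log v$ or $\theta=\log v+\varepsilon$. By Taylor's formula the right side of (7) equals
$$
-\varepsilon h_v(r,u)\pm\tfrac12\varepsilon^2v\,g(p)+O(t\varepsilon^3),
$$
with the plus sign for the first choice and the minus sign for the second. Since $t\varepsilon^3=1$, the better choice gives
$$
\log\mathbb Ee^{-\varepsilon R(p)}\le-\tfrac12\varepsilon^2v\,|g(p)|+C\le-2\varepsilon\kappa(p)+C .
$$

Now apply (5) to the variables $\varepsilon(2\kappa(p)-R(p))$ at grid points. This proves the claim for the supremum over the grid. As $D$ is nonincreasing on $[0,t]$, rounding $p$ up to the next grid point lowers $2\kappa(p)-R(p)$ by at most $2$. ∎

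**Proposition 5.** *There is a random variable $Q$ with $\mathbb EQ\le Ct^{1/3}\log^2t$ such that, for every bounded $f:B\to\mathbb R$,*
$$
\Big|\inf_{p\in B}\,[\,f(p)+R(p)\,]-f(p_v)\Big|\le Q+\frac{\|f\|^2}{v\varepsilon}.
$$

*Proof.* Let $m_\pm=\inf_{p\in B}[R(p)\pm\kappa(p)]$. By the AM–GM inequality,
$$
|f(p)-f(p_v)|\le\|f\|\sqrt{1+|p-p_v|}\le\kappa(p)+\frac{\|f\|^2}{v\varepsilon}.
$$
Hence
$$
m_--\frac{\|f\|^2}{v\varepsilon}\ \le\ \inf_{p\in B}\,[\,f(p)+R(p)\,]-f(p_v)\ \le\ m_++\frac{\|f\|^2}{v\varepsilon}. \tag{8}
$$
So we take $Q=|m_-|+|m_+|$, and it remains to bound $\mathbb E|m_\pm|$.

Apply (8) to the stationary data $f=W$. By (3) and (6), the middle term is
$$
Y_n^v(t)-h_v(n,t)-W(p_v),
$$
which has mean zero by (4). The left inequality in (8) and Lemma 3 therefore give
$$
\mathbb E\,m_-\le\frac{\mathbb E\|W\|^2}{v\varepsilon}\le Ct^{1/3}\log^2t. \tag{9}
$$

On the other hand, $R-2\kappa\ge-K$ on $B$. This gives $m_-\ge-K$, and also
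$$
R+\kappa=3(R-\kappa)-2(R-2\kappa)\le3(R-\kappa)+2K .
$$
Taking infima,
$$
0\le m_-+K\le m_++K\le3(m_-+K).
$$
By (9) and Lemma 4, both $K$ and $m_-+K$ have mean at most $Ct^{1/3}\log^2t$. The same bound for $\mathbb E|m_\pm|$ follows. ∎

**Proof of Theorem 2.** The boundary data of our process are $y(-k)=-k$ for $k\ge1$, and $y(s)=\alpha s+w(s)$ for $s\ge0$. Since $\alpha<1/2$ and $w(-k)=0$, both cases are covered by the formula
$$
y(p)=\min\{h_\alpha(p),\,h_{1/2}(p)\}+w(p),\qquad p\in B .
$$
Insert this in (3), exchange the two minima, and use (6). Writing $R_v$ for $R$ at speed $v$, we get
$$
y_n(t)=\min_{v\in\{\alpha,\,1/2\}}\Big\{h_v(n,t)+\inf_{p\in B}\,[\,w(p)+R_v(p)\,]\Big\}.
$$
By Proposition 5 and Lemma 3, each inner infimum differs from $w(p_v)=x_0(s_v)-\alpha s_v$ by at most $Ct^{1/3}\log^2t$ in $L^1$. Finally, $x_n=y_n-n$ and $h_v(n,t)-n=vt-n/(1-v)$. ∎

## 4. The slow particles

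The slow particles are not affected by those behind them. Their GUE limit goes back to Baryshnikov [Ba] and to Gravner, Tracy and Widom [GTW]. The proof below uses a determinant of the type introduced by Schütz [Sc]. For similar routes from such determinants to random matrix ensembles, see [NS, RS, W].

**Lemma 6.** *As $s\to\infty$, $\ (\alpha s-x_0(s))/\sqrt{\alpha s}\Longrightarrow\Lambda$.*

*Proof.* Put $z_j(\tau)=y_{-j}(\tau/\alpha)$ for $0\le j<M$. This Markov chain starts at $0$ and lives on $\{z_0\le\dots\le z_{M-1}\}$. Its generator is
$$
\mathcal L=\sum_j\mathbf 1\{z_j<z_{j+1}\}\nabla_j ,
$$
where $z_M=\infty$, $\nabla f(x)=f(x+1)-f(x)$, and $\nabla_j$ acts on $z_j$.

Fix $a\in\mathbb R$, let $S_\tau$ be Poisson with mean $\tau$, and define
$$
f_i(x)=\frac{x^i}{i!}\,\mathbf 1\{x\ge a\},\qquad
U(\tau,z)=\det\Big[\,\mathbb E\,(\nabla^jf_i)(z_j+S_\tau)\Big]_{i,j=0}^{M-1}.
$$

The $\tau$-derivative of column $j$ is $\nabla_j$ of that column, so $\partial_\tau U=\sum_j\nabla_jU$. If $z_j=z_{j+1}$, then $\nabla_jU$ is a determinant whose columns $j$ and $j+1$ coincide, so it vanishes. Hence $\partial_\tau U=\mathcal LU$.

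Next take $\tau=0$. If $z_0<a$, column $0$ vanishes. If $z_0\ge a$, then every $z_j\ge a$, and the matrix is triangular with unit diagonal. Hence $U(0,z)=\mathbf 1\{z_0\ge a\}$.

The function $U$ grows polynomially in $z$, locally uniformly in $\tau$, and each $z_j$ is dominated by a Poisson process. So $U(\tau-u,z(u))$, $0\le u\le\tau$, is a martingale, and
$$
\mathbb P(z_0(\tau)\ge a)=U(\tau,0)=\det\big[\,\mathbb E\,(\nabla^jf_i)(S_\tau)\big]. \tag{10}
$$

Write $S=S_\tau$. The Poisson law satisfies
$$
\mathbb Ef(S+l)=\tau^{-l}\,\mathbb E[f(S)\,S(S-1)\cdots(S-l+1)].
$$
Thus the $(i,j)$ entry in (10) is $\mathbb E[f_i(S)q_j(S)]$, where $q_j$ is a polynomial of degree $j$ with leading coefficient $\tau^{-j}$.

Put $Z=(\tau-S)/\sqrt\tau$ and choose $a=\tau-\lambda\sqrt\tau$. As polynomials in $Z$, the quantities $S^i$ and $q_j(S)$ have leading terms $(-\sqrt\tau)^{i}Z^i$ and $(-\sqrt\tau)^{-j}Z^j$. Row and column operations remove the lower terms, and the powers of $-\sqrt\tau$ cancel. So
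$$
\mathbb P\big(z_0(\tau)\ge\tau-\lambda\sqrt\tau\big)=\det\Big[\frac1{i!}\,\mathbb E\big(Z^{i+j}\mathbf 1\{Z\le\lambda\}\big)\Big]_{i,j=0}^{M-1}.
$$

As $\tau\to\infty$, $Z$ converges in law to a standard normal variable, and each of its moments stays bounded. The determinant therefore converges to
$$
\det\Big[\frac1{i!}\int_{-\infty}^\lambda u^{i+j}\varphi(u)\,du\Big]_{i,j=0}^{M-1}.
$$
This equals (1). Indeed, write $\prod_{i<j}(u_i-u_j)^2$ in (1) as the square of a Vandermonde determinant, expand, and integrate term by term (Andréief's identity). ∎

## 5. Proof of Theorem 1

Let $n=\lfloor\frac{1-\alpha}2t+\eta\sqrt t\rfloor$. Since $\alpha<1/2$, we have $\frac14<\frac{1-\alpha}2<(1-\alpha)^2$. So $s_{1/2}=0$ for large $t$, and
$$
\frac{\alpha s_\alpha}t\to\alpha\Big(1-\frac1{2(1-\alpha)}\Big)=\sigma^2 .
$$
Moreover,
$$
\frac t2-2n=x(0)+O(1),\qquad \alpha t-\frac n{1-\alpha}=x(0)+\sigma\xi_c\sqrt t+O(1).
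$$
Theorem 2 therefore gives
$$
\frac{x(0)-x_n(t)}{\sigma\sqrt t}=\max\Big\{0,\ \frac{\alpha s_\alpha-x_0(s_\alpha)}{\sigma\sqrt t}-\xi_c\Big\}+\delta_t,
\qquad \mathbb E|\delta_t|\le Ct^{-1/6}\log^2t .
$$
By Lemma 6, the right side converges in law to $\max\{0,\Lambda-\xi_c\}$.

The event $\{x_n(t)\ge x(\xi)\}$ is the event that the left side is at most $\xi$. The limiting distribution function is continuous at every $\xi\ne0$. It equals $0$ for $\xi<0$ and $F_{\mathrm{GUE}(M)}(\xi+\xi_c)$ for $\xi\ge0$. ∎

## References

[Ba] Yu. Baryshnikov, GUEs and queues, *Probab. Theory Related Fields* 119 (2001), 256–274.

[BBP] J. Baik, G. Ben Arous, S. Péché, Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices, *Ann. Probab.* 33 (2005), 1643–1697.

[BCS] M. Balázs, E. Cator, T. Seppäläinen, Cube root fluctuations for the corner growth model associated to the exclusion process, *Electron. J. Probab.* 11 (2006), 1094–1132.

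[BFS1] A. Borodin, P. L. Ferrari, T. Sasamoto, Transition between Airy$_1$ and Airy$_2$ processes and TASEP fluctuations, *Comm. Pure Appl. Math.* 61 (2008), 1603–1629.

[BFS2] A. Borodin, P. L. Ferrari, T. Sasamoto, Two speed TASEP, *J. Stat. Phys.* 137 (2009), 936–977; arXiv:0904.4655.

[Bu] P. J. Burke, The output of a queuing system, *Oper. Res.* 4 (1956), 699–704.

[CG] E. Cator, P. Groeneboom, Second class particles and cube root asymptotics for Hammersley's process, *Ann. Probab.* 34 (2006), 1273–1295.

[EGO] E. Emrah, N. Georgiou, J. Ortmann, Coupling derivation of optimal-order central moment bounds in exponential last-passage percolation, arXiv:2204.06613.

[EJS] E. Emrah, C. Janjigian, T. Seppäläinen, Right-tail moderate deviations in the exponential last-passage percolation, arXiv:2004.04285.

[F] P. L. Ferrari, Finite GUE distribution with cut-off at a shock, *J. Stat. Phys.* 172 (2018), 505–521; arXiv:1712.00102.

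[FF] P. A. Ferrari, L. R. G. Fontes, Current fluctuations for the asymmetric simple exclusion process, *Ann. Probab.* 22 (1994), 820–832.

[GTW] J. Gravner, C. A. Tracy, H. Widom, Limit theorems for height fluctuations in a class of discrete space and time growth models, *J. Stat. Phys.* 102 (2001), 1085–1132.

[K] F. P. Kelly, *Reversibility and Stochastic Networks*, Wiley, 1979.

[Me] M. L. Mehta, *Random Matrices*, 2nd ed., Academic Press, 1991.

[NS] T. Nagao, T. Sasamoto, Asymmetric simple exclusion process and modified random matrix ensembles, *Nuclear Phys. B* 699 (2004), 487–502.

[Ra] E. M. Rains, A mean identity for longest increasing subsequence problems, arXiv:math/0004082.

[Re] F. Rezakhanlou, A central limit theorem for the asymmetric simple exclusion process, *Ann. Inst. H. Poincaré Probab. Statist.* 38 (2002), 437–464.

[RS] A. Rákos, G. M. Schütz, Current distribution and random matrix ensembles for an integrable asymmetric fragmentation process, *J. Stat. Phys.* 118 (2005), 511–530.

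[Sc] G. M. Schütz, Exact solution of the master equation for the asymmetric exclusion process, *J. Stat. Phys.* 88 (1997), 427–445.

[Se] T. Seppäläinen, Diffusive fluctuations for one-dimensional totally asymmetric interacting random dynamics, *Comm. Math. Phys.* 229 (2002), 141–182; arXiv:math/0108174.

[W] J. Warren, Dyson's Brownian motions, intertwining and interlacing, *Electron. J. Probab.* 12 (2007), 573–590.
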